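\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\pa}{\mathbf{a}}
\newcommand{\pb}{\mathbf{b}}
\newcommand{\pc}{\mathbf{c}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\pq}{\mathbf{q}}
\newcommand{\pw}{\mathbf{w}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\dimH}{\dim_{\mathrm{H}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title[Self-similarity of graph-directed attractors]{The self-similarity dichotomy for graph-directed attractors without separation conditions}
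\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider graph-directed systems of similarities of $\R$ on a strongly connected digraph with out-degrees at least two. Falconer, Hu and Zhang proved that if some circuit avoids a vertex $u$, then for almost all systems with the convex open set condition, the attractor at $u$ is not generated by a standard iterated function system with that condition. We remove the separation condition from both systems. For \emph{every} choice of contraction ratios with similarity dimension less than $1$, and all translations outside a countable union of hyperplanes, the attractor at $u$ is self-similar if and only if every circuit passes through $u$. The threshold $1$ cannot be raised. The proof uses the recent solution of the exact overlaps conjecture. By a separate elementary argument we obtain the same dichotomy in $\R^d$ for all strongly separated systems with multiplicatively independent ratios. That argument also covers the open set condition, under two geometric hypotheses, neither of which can be omitted.
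\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{standard iterated function system} (IFS) is a finite family $\{f_i\}$ of contracting similarities of $\R^d$. Exactly one nonempty compact set $K$ satisfies $K=\bigcup_i f_i(K)$ \cite{Hut}, and sets obtained in this way are called \emph{self-similar}. The pieces $f_i(K)$ may overlap in any manner. We write $r(f)>0$ for the ratio of a similarity $f$.

Let $G=(V,E)$ be a finite digraph, possibly with loops and multiple edges. Throughout, $G$ is strongly connected and is not a single circuit. An edge $e$ runs from $\alpha(e)$ to $\omega(e)$, and $E_v$ is the set of edges leaving $v$. A \emph{graph-directed IFS} (GD-IFS) assigns to each edge a contracting similarity $S_e$ of $\R^d$, with ratio $r_e$. Its \emph{attractors} are the unique nonempty compact sets with
\[
F_v=\bigcup_{e\in E_v}S_e(F_{\omega(e)})\qquad(v\in V),
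\]
see \cite{MW}. For a path $\pp=e_1\cdots e_n$ put $S_\pp=S_{e_1}\cdots S_{e_n}$ and $r_\pp=r_{e_1}\cdots r_{e_n}$, and call $F_\pp=S_\pp(F_{\omega(\pp)})$ a \emph{cylinder}. Paths may be empty. A \emph{coding} of $x\in F_v$ is an infinite path from $v$ such that $x\in F_\pp$ for each of its prefixes $\pp$. A \emph{circuit} at $v$ is a nonempty path from $v$ to $v$, and $\mathcal C_v$ denotes the set of circuits at $v$ that do not visit $v$ in between. The \emph{similarity dimension} is the number $s>0$ for which $M(s)$ has spectral radius $1$, where
\[
M(\tau)_{vw}=\sum_{e\in E_v,\ \omega(e)=w}r_e^\tau .
\]

The \emph{open set condition} (OSC) asks for nonempty bounded open sets $U_v$ such that the sets $S_e(U_{\omega(e)})$, $e\in E_v$, are disjoint subsets of $U_v$. If the $U_v$ can be taken convex, we speak of the \emph{convex open set condition} (COSC). The \emph{strong separation condition} (SSC) holds if, for each $v$, the sets $F_e$, $e\in E_v$, are disjoint.

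When is $F_u$ self-similar? If every circuit passes through $u$, then every path of length $\#V$ from $u$ returns to $u$. So $\mathcal C_u$ is finite and
\begin{equation}\label{easy}
F_u=\bigcup_{\pc\in\mathcal C_u}S_\pc(F_u)
\end{equation}
is self-similar, as observed by Boore \cite[Lemma 5.1]{Boore}. The problem is the converse. Boore and Falconer \cite{BF} found two-vertex systems on $\R$ whose attractors are not self-similar, and Boore \cite{Boore} treated further digraphs under conditions on the first-level gaps. The closest work to ours is that of Falconer, Hu and Zhang \cite{FHZ}. Suppose that all out-degrees are at least $2$ and that some circuit avoids $u$. They proved that for almost every COSC system on $\R$, the set $F_u$ is not the attractor of a \emph{COSC} standard IFS \cite[Lemma 4.4 and Theorem 4.8]{FHZ}. They excluded \emph{all} standard IFSs for a special family of systems whose first-level gaps have equal length \cite[Theorem 4.10]{FHZ}. Their `ratio analysis' of gap lengths was developed further by Zhang \cite{Zhang}, who bounded the number of maps needed to generate a strongly separated set. Related questions about generating IFSs and embeddings are studied in \cite{EKM,FHR,FW,Wang}.

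Our main result, Theorem \ref{main}, assumes no separation for either system. Let all out-degrees be at least $2$, and let $S_e(x)=\rho_ex+t_e$ on $\R$, with \emph{any} ratios $\rho_e$ for which $s<1$. Suppose that the $t_e$ are linearly independent over the field of real numbers algebraic over $\Q(\rho_e:e\in E)$. This excludes only countably many hyperplanes of translations. We show that every similar copy of $F_w$ inside $F_v$ is a cylinder, and deduce that
\begin{center}
\emph{$F_u$ is self-similar if and only if every circuit passes through $u$.}
\end{center}
Overlapping systems are included. So are systems with all ratios equal, to which the independence criterion of \cite{FHZ} cannot apply. For every digraph the conclusion fails on open sets of parameters with $s$ arbitrarily close to $1$ (Example \ref{interval}), and the exceptional translations can contain a hyperplane (Example \ref{touch}). The proof relies on the exact overlaps theorem on the line, proved independently in the 2026 preprints of OpenAI \cite{OAI} and of Kittle and Kogler \cite{KK}. We state it as Theorem \ref{EO}.

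Our second result, Theorem \ref{osc}, holds in every dimension and does not use those preprints. Assume the OSC, and that the numbers $\log r_e$ are linearly independent over $\Q$. Assume also that $F_u$ contains no line segment and that its first-level cylinders have no common point; both are automatic under the SSC when $\#E_u\ge2$. Then the same dichotomy holds. This contains \cite[Lemma 4.4]{FHZ}, removes its arithmetic condition on gap lengths, and excludes all standard IFSs. We do not treat the critical case $s=1$ of the main theorem, or overlapping systems in dimension $d\ge2$.

In Section \ref{S2} we carry out ratio analysis on the ratios of embeddings instead of on gap lengths. In Section \ref{S3} we lift a system on the line to a strongly separated system in $\R^E$, and show that embeddings lift as well. Section \ref{S4} contains the two theorems and the examples. Standard facts about GD-IFSs, and the exact overlaps theorem, are collected in the Appendix.

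\section{Embeddings and ratio analysis}\label{S2}

\begin{definition}
An \emph{embedding} of $F_w$ into $F_v$ is a similarity $f$, not necessarily contracting, with $f(F_w)\subset F_v$.
\end{definition}

In this section the GD-IFS on $\R^d$ satisfies the OSC, and no attractor contains a line segment. Out-degree $1$ is allowed, because we will apply the results to a subgraph. Put $\mu=\mathcal H^s$ and $r_*=\min_e r_e$, and let $D\ge1$ bound the diameters of the attractors. We use the stopping sets $\mathcal W_v(r)$, the constants $Q(A)$ and the path $\pw$ from Proposition \ref{AOSC} in the Appendix. By that proposition, $0<\mu(F_v)<\infty$.

\subsection{Ratios of embeddings}

For self-similar sets with the SSC, finiteness statements of the following kind are due to Elekes, Keleti and M\'ath\'e \cite[Section 4]{EKM}.

\begin{lemma}\label{discrete}
For each $c>0$, only finitely many numbers $r\ge c$ are ratios of embeddings.
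\end{lemma}

\begin{proof}
Otherwise there are vertices $v,w$ and embeddings $f_n$ of $X=F_w$ into $F_v$ with distinct ratios, all at least $c$. The ratios are bounded above, since $\diam X>0$. After passing to a subsequence, $f_n$ converges to an embedding $f$, and $r(f_n)\ne r(f)$ for all $n$. The maps $h_n=f^{-1}f_n$ tend to the identity, and each has exactly one fixed point.

The sets $h_n(X)$ lie in the fixed set $f^{-1}(F_v)$ of finite measure, and in neighbourhoods of $X$ that shrink to $X$. Hence $\mu(h_n(X)\setminus X)\to0$, and so $\mu(X\setminus h_n^{-1}X)\to0$.

Fix $k\ge1$. If $x\in X$ and one of $h_nx,\dots,h_n^kx$ is outside $X$, then $x\in h_n^{-j}(X\setminus h_n^{-1}X)$ for some $0\le j<k$. So for large $n$, the points $x$ with $x,h_nx,\dots,h_n^kx\in X$ form a set of positive measure, which is therefore infinite. Choose such an $x$ with $y=h_nx-x\ne0$. If $A_n$ is the linear part of $h_n$, then $h_n^{j+1}x-h_n^jx=A_n^jy$. For large $n$ we thus have
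\[
r:=k|y|<1,\qquad |h_n^jx-x-jy|\le|y|\quad(0\le j\le k).
\]
The points $h_n^jx$ form a set of diameter at most $3r$. This set is covered by at most $Q(3)$ cylinders from $\mathcal W_w(r)$, each of which meets it. The segment $[x,x+ky]$ has length $r$ and lies within distance $2r/k$ of these cylinders.

Apply the map $z\mapsto(z-x)/r$. We obtain a unit segment starting at $0$ that lies within distance $2/k$ of a union of at most $Q(3)$ sets $\phi(F_z)$. Here each $\phi$ is a similarity with ratio in $[r_*,1]$, and $\phi(F_z)$ meets the closed ball $B(0,3)$. Such maps $\phi$ form a compact family. Letting $k\to\infty$ along a subsequence, we find a unit segment covered by finitely many similar copies of attractors. These copies are closed, so one of them contains a segment, a contradiction.
\end{proof}

\begin{lemma}\label{finite}
There is a finite set $\Gamma\subset(0,\infty)$ with the following property. For every embedding $f$ of any $F_w$ into any $F_v$, there is a path $\pp$ from $v$ such that
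\[
F_\pp\cap f(F_w)\ne\emptyset\qquad\text{and}\qquad r(f)/r_\pp\in\Gamma .
\]
\end{lemma}

\begin{proof}
If $r(f)\ge1$, take the empty path and use Lemma \ref{discrete}. Suppose that $r=r(f)<1$.

Let $B_n(z)$ be the union of the cylinders $F_\pb$, where $\pb$ runs over the paths of length $n$ from $z$ in which $\pw$ does not occur. By Proposition \ref{Markov}$(ii)$, $\mu(B_n(z))\to0$. Fix $n$ and then $N$, independently of $f$, such that
\[
Q(D)\max_z\mu(B_n(z))<\min_z\mu(F_z)
\]
and all cylinders of length $N$ have diameter at most $r_*^{n+1}$.

The set $f(F_w)$ has measure $r^s\mu(F_w)$ and meets at most $Q(D)$ cylinders $F_\pp$ with $\pp\in\mathcal W_v(r)$. These paths have $r_\pp\le r$. Hence some $y\in f(F_w)$ lies in none of the corresponding sets $S_\pp(B_n(\omega(\pp)))$. Then $y\in F_{\pp\pb\pw}$ for some $\pp\in\mathcal W_v(r)$ and some $\pb$ such that $\pb\pw$ has length at most $n$. By Proposition \ref{AOSC}$(iii)$, every point of $F_v$ within distance $r_\pp r_*^n$ of $y$ belongs to $F_{\pp\pb}\subset F_\pp$.

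Choose a path $\pq$ of length $N$ from $w$ with $y\in f(F_\pq)$. Since $\diam f(F_\pq)\le rr_*^{n+1}\le r_\pp r_*^n$, we have $f(F_\pq)\subset F_\pp$. So $S_\pp^{-1}fS_\pq$ is an embedding, with ratio $rr_\pq/r_\pp\ge r_*^N$. Lemma \ref{discrete} leaves finitely many possibilities for this ratio, and there are finitely many for $r_\pq$.
\end{proof}

\subsection{Ratio analysis}

The next proof applies the counting idea of \cite[Lemma 2.6]{FHZ} to embeddings. It needs no separation for the standard IFS.

\begin{lemma}\label{ratio}
Suppose that $F_u$ is self-similar, and let $L$ be any circuit. Then there is an embedding $f$ of $F_u$ into itself with $r(f)=r_L^k$ for some integer $k\ge1$.
\end{lemma}

\begin{proof}
Write $F_u=\bigcup_{i=1}^mf_i(F_u)$ with contracting similarities $f_i$, and put $c=\min_ir(f_i)$. Fix paths $\pa$ from $u$ to $\alpha(L)$ and $\pb$ from $\alpha(L)$ to $\alpha(\pw)$. For $N\ge1$ put $\pq_N=\pa L^N\pb$, and choose $y\in F_{\pq_N\pw}$.

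There is a sequence $(i_n)$ with $y\in f_{i_1}\cdots f_{i_n}(F_u)$ for all $n$. Let $\phi_N$ be the first of these compositions with $Dr(\phi_N)\le r_{\pq_N\pw}$. Proposition \ref{AOSC}$(iii)$ gives $\phi_N(F_u)\subset F_{\pq_N}$. So $S_{\pq_N}^{-1}\phi_N$ is an embedding, and its ratio is at least $cr_\pw/D$. By Lemma \ref{discrete}, $r(\phi_N)/r_L^N$ takes one and the same value for infinitely many $N$.

Let $n_i(N)$ count the occurrences of $f_i$ in $\phi_N$. By Dickson's lemma, there are two of these values $N<N'$ with $n_i(N)\le n_i(N')$ for all $i$. Let $f$ be a composition that uses each $f_i$ exactly $n_i(N')-n_i(N)$ times. Then $r(f)=r_L^{N'-N}$.
\end{proof}

\section{Construction of a lifted GD-IFS}\label{S3}

In this section $\#E_v\ge2$ for all $v$, and $S_e(x)=\rho_ex+t_e$ is a GD-IFS on $\R$ with $r_e=|\rho_e|$ and $s<1$. No separation is assumed. Let $\K$ be the field of real numbers algebraic over $\Q(\rho_e:e\in E)$. We assume that
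\begin{equation}\label{indep}
\text{the numbers $t_e$, $e\in E$, are linearly independent over $\K$.}
\end{equation}
Our aim is the following.

\begin{proposition}\label{rigid}
If $f$ is an embedding of $F_w$ into $F_v$, then $f(F_w)=F_\pp$ for some path $\pp$ from $v$ to $w$.
\end{proposition}

We first normalise the system. Since $s<1$, the vector $l=\sum_{n\ge0}M(1)^n\mathbf 1=(I-M(1))^{-1}\mathbf 1$ is positive, has entries in $\K$, and satisfies $M(1)l=l-\mathbf 1$. Replacing each $F_v$ by $F_v/l_v$ replaces $\rho_e$ by $\rho_el_{\omega(e)}/l_{\alpha(e)}\in\K$ and $t_e$ by $t_e/l_{\alpha(e)}$. We keep the same field $\K$. The change does not affect $s$, condition \eqref{indep} or the assertion of Proposition \ref{rigid}. So we may assume that
\begin{equation}\label{kappa}
\kappa:=\max_{v\in V}\sum_{e\in E_v}r_e<1 .
\end{equation}

\begin{definition}
Let $(\delta_e)$ be the standard basis of $\R^E$. The \emph{lift} is the GD-IFS $\tS_e(x)=\rho_ex+\delta_e$ on $\R^E$, with attractors $\tF_v$. The linear map $\Pi:\R^E\to\R$ with $\Pi\delta_e=t_e$ satisfies $\Pi\tS_e=S_e\Pi$, so $\Pi(\tF_v)=F_v$.
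\end{definition}

We prove the analogue of Proposition \ref{rigid} for the lift by comparing largest gaps, as in \cite{Boore} and \cite[Theorem 5.6]{FHZ}, but in one coordinate at a time. A \emph{gap} of a compact set in $\R$ is a bounded component of its complement.

\begin{lemma}\label{lift}
The lift satisfies the SSC, and $\tF_v$ is not a singleton. If $g(x)=\lambda x+y$, with $\lambda\in\R\setminus\{0\}$ and $y\in\R^E$, maps $\tF_w$ into $\tF_v$, then $g(\tF_w)=\tF_\pp$ for some path $\pp$ from $v$ to $w$.
\end{lemma}

\begin{proof}
Fix $v$ and $e\in E_v$, and let $P_z=P_z^e\subset\R$ be the projection of $\tF_z$ to the $e$-th coordinate. From every vertex there is an infinite path avoiding $e$, so $0\in P_z$ for all $z$. We have
\[
P_z=\bigcup_{e'\in E_z}\rho_{e'}P_{\omega(e')}\quad(z\ne v),\qquad P_v=Y\cup Z,
\]
where
\[
Y=1+\rho_eP_{\omega(e)},\qquad Z=\bigcup_{e'\in E_v\setminus\{e\}}\rho_{e'}P_{\omega(e')} .
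\]
Here $Y$ is the projection of $\tF_e$, and $Z$ is the projection of the other first-level cylinders of $\tF_v$.

Consider finitely many compact sets with a common point. The diameter of their union is at most the sum of their diameters. Also, every gap of the union lies in a gap of one of the sets, namely a set containing the endpoint farther from the common point.

Let $\Delta=\max_z\diam P_z$. Then $\Delta\ge1$, because $0,1\in P_v$. By \eqref{kappa}, $\diam P_z\le\kappa\Delta$ for $z\ne v$. Therefore
\begin{equation}\label{diam}
\diam P_z^e\le\diam P_v^e=\Delta\qquad(z\in V).
\end{equation}
Moreover $\diam Y+\diam Z\le\kappa\Delta<\Delta$, so the convex hulls of $Y$ and $Z$ are disjoint. As $v$ and $e$ are arbitrary, this proves the first sentence of the lemma.

Let $J$ be the gap between $Y$ and $Z$, and let $\gamma\ge|J|>0$ be the largest length of a gap of any $P_z$. The gaps of $Y$, of $Z$, and of $P_z$ for $z\ne v$, all have length at most $\kappa\gamma$. Hence $|J|=\gamma$.

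Now take a longest path $\pp$ from $v$ with $g(\tF_w)\subset\tF_\pp$. Replace $g$ by $\tS_\pp^{-1}g$ and $v$ by $\omega(\pp)$. Then $g(\tF_w)$ meets two first-level cylinders of $\tF_v$; let $\tF_e$ be one of them. The subset $\lambda P_w^e+y_e$ of $P_v^e$ meets both $Y$ and $Z$, so it has a gap of length at least $\gamma$. It follows that $|\lambda|\ge1$, and that $|\lambda|\ge1/\kappa$ if $w\ne v$.

On the other hand, \eqref{diam} applied to an edge $e'\in E_w$ gives
\[
|\lambda|\diam P_w^{e'}\le\diam P_v^{e'}\le\diam P_w^{e'} .
\]
Hence $|\lambda|=1$ and $w=v$. An isometry of a compact set into itself is onto, so $g(\tF_w)=\tF_w$.
\end{proof}

The next lemma is a ping-pong argument. We call an indexed family of maps \emph{free} if distinct words in it define distinct maps. Under the SSC, distinct paths from the same vertex define distinct maps if they have the same terminal vertex: their cylinders are disjoint unless one path is a prefix of the other, and then the ratios differ. Since a circuit at $v$ splits uniquely into elements of $\mathcal C_v$, the maps indexed by $\mathcal C_v$ are then free.

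\begin{lemma}\label{pingpong}
Let $(T_e)$ be a GD-IFS on $\R^n$ based on $G$, with the SSC and with attractors $K_z$. Let $h$ be an invertible affine map such that $T_\pa h(K_w)\not\subset K_v$ for every circuit $\pa$ at $v$. Then there are a circuit $\pa$ at $v$ and a path $\pb$ from $w$ to $v$ such that the family consisting of $T_\pa hT_\pb$ and all $T_\pc$, $\pc\in\mathcal C_v$, is free.
\end{lemma}

\begin{proof}
Let $U_z$ be the open $\varepsilon$-neighbourhood of $K_z$, and put $U_\pp=T_\pp(U_{\omega(\pp)})$. For all small $\varepsilon$, the sets $U_e$, $e\in E_z$, are disjoint subsets of $U_z$. Define the \emph{address} of $x\in U_v$ to be the longest path from $v$, finite or infinite, all of whose finite prefixes $\pp$ satisfy $x\in U_\pp$. It is infinite exactly when $x\in K_v$. If $\pc$ is a circuit at $v$, the address of $T_\pc x$ is $\pc$ followed by the address of $x$.

Choose a circuit $\pa$ at $v$ so long that $T_\pa h(K_w)\subset U_v$. By hypothesis there is $y\in K_w$ with $y'=T_\pa h(y)\in U_v\setminus K_v$. Only countably many values of $\varepsilon$ put $y'$ on the boundary of some $U_\pp$. Decreasing $\varepsilon$ slightly, we avoid these values and keep $y'\in U_v$. Then all points of some neighbourhood $O\subset U_v$ of $y'$ have the same finite address $\pq$.

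Let $\pb$ be a path from $w$ to $v$ that begins with a long prefix of a coding of $y$. If the prefix is long enough, $g=T_\pa hT_\pb$ maps $U_v$ into $O$. In particular, all maps of the family send $U_v$ into itself.

Fix $x\in K_v$, and let $W$ be a word in the family. If $g$ does not occur in $W$, then $W(x)\in K_v$. If $W=T_{\pc_1}\cdots T_{\pc_j}\,g\,W'$ with $j\ge0$, then $W(x)$ has the finite address $\pc_1\cdots\pc_j\pq$. So the map defined by $W$ determines whether $g$ occurs and, if it does, the letters before its first occurrence. Given two words defining the same map, we may cancel this common part together with the first $g$, and repeat. We arrive at two words without $g$. These are equal by the remark before the lemma.
\end{proof}

The next two lemmas use the exact overlaps theorem (Theorem \ref{EO} in the Appendix).

\begin{lemma}\label{dim}
$(i)$ We have $\dimH F_v=s$ for all $v$.

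$(ii)$ If $\pa$ and $\pp$ are paths from $v$ with $F_\pp\subset F_\pa$, then $\pa$ is a prefix of $\pp$.
\end{lemma}

\begin{proof}
$(i)$ The vectors $\tS_\pp(0)$ lie in $\K^E$, on which $\Pi$ is injective by \eqref{indep}. So $S_\pp=S_{\pp'}$ implies $\tS_\pp=\tS_{\pp'}$. By Lemma \ref{lift}, the family $(S_\pc)_{\pc\in\mathcal C_v}$ is therefore free. For $0<\tau<s$, Proposition \ref{Markov}$(iii)$ gives a finite subfamily with $\sum r_\pc^\tau>1$. Its attractor lies in $F_v$ and has dimension greater than $\tau$, by Theorem \ref{EO}. The upper bound is Proposition \ref{Markov}$(i)$.

$(ii)$ Suppose not. If $\pp$ is a proper prefix of $\pa$, extend $\pp$ by an edge other than the next edge of $\pa$. Now cancel the common prefix of the two paths. We obtain $F_\pq\subset F_{e'}$, where the first edge $e$ of $\pq$ differs from $e'$ and has the same initial vertex.

Order $E$ so that $e'<e$. The codings of a point $x\in F_v$ form a compact set, so one of them is lexicographically least. If it began with $\pb\pq$ for some $\pb$, then $x\in F_{\pb e'}$ would have a smaller coding. So every point of $F_v$ has a coding in which $\pq$ does not occur. Proposition \ref{Markov}$(ii)$ gives $\dimH F_v<s$, contradicting $(i)$.
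\end{proof}

An embedding that did not lift would make the dimension of $F_v$ too large. For an earlier use of dimension growth to restrict embeddings, based on the methods of \cite{Hoch}, see \cite{Algom}.

\begin{lemma}\label{transfer}
Let $f(x)=\lambda x+\beta$ be an embedding of $F_w$ into $F_v$. Let $N$ be a $\K$-linear subspace of $\R$ that contains $\beta$ and all $t_e$ and satisfies $\lambda N\subset N$. Let $\psi:N\to\R^n$ be $\K$-linear and let $A\in GL_n(\R)$. Suppose that
\begin{enumerate}
\item[$(a)$] $\psi(\lambda x)=A\psi(x)$ for all $x\in N$;
\item[$(b)$] $\psi(N)$ spans $\R^n$, and the vectors $\psi(t_e)$ are linearly independent over $\R$.
\end{enumerate}
Put $T_e(x)=\rho_ex+\psi(t_e)$ and $h(x)=Ax+\psi(\beta)$, and let $K_z$ be the attractors of $(T_e)$. Then $T_\pa h(K_w)\subset K_v$ for some circuit $\pa$ at $v$.
\end{lemma}

\begin{proof}
The sets $K_z$ are the images of the $\tF_z$ under the injective linear map $\delta_e\mapsto\psi(t_e)$. So $(T_e)$ satisfies the SSC. Suppose that the conclusion fails, and take $\pa,\pb$ from Lemma \ref{pingpong}. Put $g=S_\pa fS_\pb$.

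The maps $S_e$ and $f$ send $N$ into $N$, and on $N$ we have $\psi S_e=T_e\psi$ and $\psi f=h\psi$. Suppose that two words in $g$ and the $S_\pc$, $\pc\in\mathcal C_v$, define the same map. The corresponding words in $T_\pa hT_\pb$ and the $T_\pc$ then agree on $\psi(N)$. This set contains $0$ and spans $\R^n$, so they agree everywhere, and the two words are equal. Thus $g$ and the $S_\pc$ form a free family.

The map $fS_\pb$ sends $F_v$ into itself, so its ratio is at most $1$. Hence $g$ is a contraction with $g(F_v)\subset F_v$. By Proposition \ref{Markov}$(iii)$, there is a finite set $\mathcal C\subset\mathcal C_v$ with
\[
r(g)^s+\sum_{\pc\in\mathcal C}r_\pc^s>1 .
\]
Since $s<1$, Theorem \ref{EO} shows that the attractor of $\{g\}\cup\{S_\pc:\pc\in\mathcal C\}$ has dimension greater than $s$. But this attractor lies in $F_v$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
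Write $f(x)=\lambda x+\beta$.

\emph{Step 1.} We show that $\lambda\in\K$. Otherwise $\lambda$ is transcendental over $\K$. Take a basis $y_1,\dots,y_k$ of the $\K(\lambda)$-span of $\beta$ and the $t_e$. After dividing the basis by a common denominator, we may assume that $\beta$ and the $t_e$ lie in
\[
N=\K[\lambda]y_1\oplus\dots\oplus\K[\lambda]y_k .
\]
Each $x\in N$ has the form $\sum_iR_{x,i}(\lambda)y_i$ for a unique vector $R_x$ of polynomials over $\K$. Choose $m$ such that every $R_{t_e}$ has degree at most $m-2$, and put
\[
\psi(x)=\bigl(R_x(1),\dots,R_x(m)\bigr)\in(\R^k)^m .
\]
Let $A$ multiply the $j$-th block by $j$. Condition $(a)$ of Lemma \ref{transfer} holds, and $\psi(N)$ spans by interpolation. The $R_{t_e}$ have coefficients in $\K$ and are linearly independent over $\K$, hence also over $\R$. Evaluation at $m$ points is injective on real polynomials of degree less than $m$, so $(b)$ holds. Thus $T_\pa h(K_w)\subset K_v$ for some $\pa$.

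Each $K_z$ contains a homothetic copy of every other. So the real span $X$ of $K_z-K_z$ does not depend on $z$. It is nonzero, and it lies in the span of the $\psi(t_e)$. The inclusion above gives $AX\subset X$. Since $A$ is diagonal, $X$ contains an eigenvector of $A$, that is, a vector with exactly one nonzero block. This vector equals $(R(1),\dots,R(m))$ for a real polynomial vector $R$ of degree at most $m-2$. But a nonzero $R$ of this degree cannot vanish at $m-1$ points. So $\lambda\in\K$.

\emph{Step 2.} Let $N$ now be the $\K$-span of $\beta$ and the $t_e$. Define $\psi:N\to\R^E$ by $\psi(t_e)=\delta_e$. If $\beta$ is not in the $\K$-span of the $t_e$, let $\psi(\beta)$ be any vector with $\Pi\psi(\beta)=\beta$. In either case $\Pi\psi$ is the identity on $N$.

Apply Lemma \ref{transfer} with $A=\lambda I$. The system $(T_e)$ is the lift, so $\tS_\pa h(\tF_w)\subset\tF_v$ for some circuit $\pa$ at $v$. By Lemma \ref{lift}, $\tS_\pa h(\tF_w)=\tF_\pp$ for a path $\pp$ from $v$ to $w$. Since $\Pi h=f\Pi$, applying $\Pi$ gives
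\[
F_\pp=S_\pa f(F_w)\subset F_\pa .
\]
By Lemma \ref{dim}$(ii)$, $\pp=\pa\pp'$ for some path $\pp'$ from $v$ to $w$. Hence $f(F_w)=F_{\pp'}$.
\end{proof}

\section{Criteria for graph-directed attractors to be self-similar}\label{S4}

We begin with a criterion whose arithmetic part involves only the ratios.

\begin{theorem}\label{osc}
Consider a GD-IFS on $\R^d$ with the OSC, based on a strongly connected digraph, and let $u\in V$. Suppose that
\begin{enumerate}
\item[$(i)$] the numbers $\log r_e$, $e\in E$, are linearly independent over $\Q$;
\item[$(ii)$] $F_u$ contains no line segment;
\item[$(iii)$] $\bigcap_{e\in E_u}F_e=\emptyset$.
\end{enumerate}
Then $F_u$ is self-similar if and only if every circuit passes through $u$.
\end{theorem}

\begin{proof}
One direction is \eqref{easy}. For the other, suppose that $F_u$ is self-similar and that a circuit $L$ avoids $u$. We may take $L$ \emph{simple}, meaning that its edges have distinct initial vertices. Every attractor has a similar copy in $F_u$, so none contains a segment, and Section \ref{S2} applies.

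Lemma \ref{ratio} gives an embedding $f$ of $F_u$ into itself whose ratio is a positive power of $r_L$. By $(iii)$, its fixed point lies outside $F_{e_0}$ for some $e_0\in E_u$. Replacing $f$ by a power, we may assume that
\begin{equation}\label{miss}
f(F_u)\cap F_{e_0}=\emptyset .
\end{equation}
Let $C$ be a simple circuit at $u$ beginning with $e_0$, and let $H$ be the subgraph formed by $L$ and $C$. The only edge of $H$ leaving $u$ is $e_0$.

Let $\Lambda$ be the multiplicative group generated by all the $r_e$, and let $\Lambda_H$ be the subgroup generated by those with $e$ in $H$. By $(i)$, the exponent $\nu_e(x)\in\mathbb Z$ of $r_e$ in $x\in\Lambda$ is well defined.

\emph{Claim.} Let $g_n$ be embeddings of attractors into $F_u$ with $r(g_n)\in\Lambda_H$ and $r(g_n)\to0$. If $y$ lies in all their images, then $y$ has a coding with only finitely many edges outside $H$.

Indeed, take paths $\pp_n$ for $g_n$ from Lemma \ref{finite}. Then $\gamma_n=r(g_n)/r_{\pp_n}$ lies in the finite set $\Gamma\cap\Lambda$. An edge $e$ outside $H$ occurs exactly $-\nu_e(\gamma_n)$ times in $\pp_n$. So the number of edges of $\pp_n$ outside $H$ is bounded. The lengths of the $\pp_n$ tend to infinity, and the sets $F_{\pp_n}$ converge to $\{y\}$. A subsequential limit of the $\pp_n$ is the required coding.

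\emph{Case 1: $L$ and $C$ have no common vertex.} An infinite path with finitely many edges outside $H$ eventually runs round $L$ or round $C$ for ever. There are only countably many such paths. By \eqref{miss}, the sets $f(F_u)$ and $S_C(F_u)$ are disjoint, so the standard IFS $\{f,S_C\}$ has an uncountable attractor. The Claim applies to each of its points, with $g_n$ a composition of $n$ maps from $\{f,S_C\}$. This is a contradiction.

\emph{Case 2: $L$ and $C$ have a common vertex.} Then $H$ is strongly connected and is not a single circuit. Let $K_z\subset F_z$ be the attractors of the subsystem on $H$. It satisfies the assumptions of Section \ref{S2}.

Apply the Claim to the maps $fS_\pq$, where $\pq$ runs through the prefixes of an infinite path in $H$ from $u$. It shows that $f(K_u)$ is covered by the countably many compact sets $S_\pp(K_{\omega(\pp)})$, where $\pp$ is a nonempty path in $G$ from $u$ to a vertex of $H$. By Baire's theorem, there are such a path $\pp$ and a path $\pq$ in $H$ from $u$ with
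\[
fS_\pq(K_{\omega(\pq)})\subset S_\pp(K_{\omega(\pp)}) .
\]
Extending $\pq$ within $H$, we may assume that $\omega(\pq)=\omega(\pp)=z$. Then $g=S_\pp^{-1}fS_\pq$ maps $K_z$ into itself.

By \eqref{miss}, the first edge $e$ of $\pp$ is not $e_0$, so it is not in $H$. Hence $\nu_e(r(g))\le-1$. Lemma \ref{finite}, applied to the subsystem and to the embeddings $g^n$, gives paths $\pq_n$ in $H$ such that the numbers $r(g)^n/r_{\pq_n}$ lie in a finite set. But
\[
\nu_e\bigl(r(g)^n/r_{\pq_n}\bigr)=n\,\nu_e(r(g))\to-\infty ,
\]
which is again a contradiction.
\end{proof}

\begin{corollary}
Let $\#E_u\ge2$, and suppose that some circuit avoids $u$. For Lebesgue almost every $(r_e)\in(0,1)^E$, no GD-IFS with these ratios and the SSC, in any dimension, has a self-similar attractor at $u$.
\end{corollary}

\begin{proof}
Condition $(i)$ fails only on countably many hypersurfaces. The SSC implies the OSC and $(iii)$, and it makes $F_u$ totally disconnected.
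\end{proof}

\begin{remark}
Consider a COSC system on $\R$ for which the intervals $\conv F_e$, $e\in E_u$, do not cover $\conv F_u$. This is assumed at every vertex in \cite[Lemma 4.4]{FHZ}. Then $(iii)$ is clear, and $(ii)$ holds too. Indeed, an interval in $F_u$ would contain $\conv F_\pc$ for some circuit $\pc$ at $u$. By the COSC, the interior of $\conv F_\pc$ meets $F_u$ only in $F_\pc$, so $F_\pc$, and hence $F_u$, would be an interval. Thus Theorem \ref{osc} contains that lemma, and with it \cite[Theorem 4.8]{FHZ}.
\end{remark}

None of the three conditions in Theorem \ref{osc} can be omitted, even under the COSC on the line. For $(i)$, give each vertex two outgoing edges, with maps $x/3$ and $(x+2)/3$. Every attractor is then the middle-third Cantor set. For $(ii)$, give each vertex $v$ three outgoing edges whose images tile $[0,1]$, with ratios $a_v,b_v,1-a_v-b_v$, where all the $a_v,b_v$ are algebraically independent. The next example deals with $(iii)$.

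\begin{example}\label{touch}
Let $V=\{u,v\}$, with edges $e_1,e_2$ from $u$ to $v$, a loop $e_3$ at $v$, and an edge $e_4$ from $v$ to $u$. The loop avoids $u$. Take maps $S_e(x)=\rho_ex+t_e$, let $z$ be the fixed point of $S_{e_3}$, and suppose that
\begin{equation}\label{hyper}
S_{e_1}(z)=S_{e_2}(z).
\end{equation}
Then $S_{e_1}S_{e_3}S_{e_1}^{-1}$ and $S_{e_2}S_{e_3}S_{e_2}^{-1}$ are the same map $f$. Since $f(F_u)=F_{e_1e_3}\cup F_{e_2e_3}$, the set
\[
F_u=f(F_u)\cup S_{e_1e_4}(F_u)\cup S_{e_2e_4}(F_u)
\]
is self-similar. For fixed ratios, \eqref{hyper} defines a hyperplane of translations. In particular, take
\[
S_{e_1}(x)=-\tfrac x2,\quad S_{e_2}(x)=\tfrac x3,\quad S_{e_3}(x)=\tfrac x5,\quad S_{e_4}(x)=\tfrac{x+6}7 .
\]
The COSC holds with $U_u=(-1,1)$ and $U_v=(0,1)$. Condition $(i)$ holds, and so does $(ii)$, because $\frac15+\frac17(\frac12+\frac13)<1$ gives $s<1$.
\end{example}

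We now remove all separation conditions.

\begin{theorem}\label{main}
Let $G$ be a strongly connected digraph with all out-degrees at least $2$. Fix any ratios $\rho_e\in(-1,1)\setminus\{0\}$ with similarity dimension $s<1$, and let $\K$ be the field of real numbers algebraic over $\Q(\rho_e:e\in E)$. If the numbers $t_e$ are linearly independent over $\K$, then the attractors of the GD-IFS $S_e(x)=\rho_ex+t_e$ have the following properties.
\begin{enumerate}
\item[$(i)$] Every similar copy of $F_w$ contained in $F_v$ equals $F_\pp$ for a path $\pp$ from $v$ to $w$.
\item[$(ii)$] For each vertex $u$, the set $F_u$ is self-similar if and only if every circuit passes through $u$.
\end{enumerate}
In particular, $(i)$ and $(ii)$ hold for all $(t_e)\in\R^E$ outside a countable union of hyperplanes, and for Lebesgue almost all $(\rho_e,t_e)_{e\in E}$ with $s<1$.
\end{theorem}

\begin{proof}
Part $(i)$ is Proposition \ref{rigid}, and one direction of $(ii)$ is \eqref{easy}. Suppose that $F_u=\bigcup_{i=1}^mf_i(F_u)$ with contracting similarities $f_i$. By $(i)$, $f_i(F_u)=S_{\pp_i}(F_u)$ for a path $\pp_i$ from $u$ to $u$. This path is nonempty, because $F_u$ is not a singleton. Hence every point of $F_u$ has a coding that is a concatenation of the circuits $\pp_i$.

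If a circuit $L$ avoids $u$, and $N$ exceeds the lengths of all the $\pp_i$, then $L^N$ occurs in none of these codings. Proposition \ref{Markov}$(ii)$ then gives $\dimH F_u<s$, contradicting Lemma \ref{dim}$(i)$. This proves $(ii)$.

Finally, $\K$ is countable, so the translations that fail the hypothesis form countably many hyperplanes. The hypothesis also holds whenever all the $\rho_e$ and $t_e$ together are algebraically independent over $\Q$, and this is true almost everywhere.
\end{proof}

\begin{example}
Take two vertices, each with a loop and an edge to the other. Give all four edges the ratio $2/5$, and give them the translations $1,\pi,\pi^2,\pi^3$ in any order. Then $s=\log2/\log(5/2)<1$, and $\K$ is the field of real algebraic numbers. By Theorem \ref{main}, neither attractor is self-similar.
\end{example}

The last example shows that the bound $s<1$ cannot be replaced by $s<s_0$ for any $s_0>1$, whatever the digraph.

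\begin{example}\label{interval}
Let all out-degrees be at least $2$, let $0<\eta<1$, and put $\rho_e=(1+\eta)/\#E_v$ for $e\in E_v$. Then $s>1$, and $s\to1$ as $\eta\to0$. Choose translations so that, for each $v$, the intervals $S_e([0,1])$, $e\in E_v$, are equally spaced and have union $[0,1]$. Consecutive intervals overlap in their interiors, and $F_v=[0,1]$.

The intervals $I_v=\conv F_v$ depend continuously on the parameters. So for all nearby ratios and translations, $\bigcup_{e\in E_v}S_e(I_{\omega(e)})$ is still an interval, and it must be $I_v$. By uniqueness of the attractors, $F_v=I_v$. Thus every attractor is self-similar on an open set of parameters.
\end{example}

\section{Appendix}

We include proofs of the standard facts used above, in the form needed; compare \cite{MW}. The digraph is strongly connected and is not a single circuit.

\begin{proposition}\label{Markov}
For any GD-IFS, the following hold.
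\begin{enumerate}
\item[$(i)$] $\mathcal H^s(F_v)<\infty$, and hence $\dimH F_v\le s$.
\item[$(ii)$] For each nonempty path $\pq$ there is $0<\tau<s$ such that $\sum r_\pp^\tau\to0$ as $n\to\infty$, where the sum is over the paths $\pp$ of length $n$ in which $\pq$ does not occur. Consequently the same sums with exponent $s$ tend to $0$, and the points that have a coding in which $\pq$ does not occur form a set of Hausdorff dimension less than $s$.
\item[$(iii)$] $\sum_{\pc\in\mathcal C_v}r_\pc^s=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the Perron--Frobenius theorem, $M(s)\xi=\xi$ for a positive vector $\xi$. Consider the random walk on $G$ that leaves $\alpha(e)$ along $e$ with probability $r_e^s\xi_{\omega(e)}/\xi_{\alpha(e)}$. Started at $\alpha(\pp)$, it follows $\pp$ with probability $r_\pp^s\xi_{\omega(\pp)}/\xi_{\alpha(\pp)}$, which is comparable to $r_\pp^s$. So the sum of $r_\pp^s$ over all paths of length $n$ is bounded in $n$. This gives $(i)$.

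There are $N$ and $c>0$ such that, from any vertex, the walk traverses $\pq$ within $N$ steps with probability at least $c$. So it avoids $\pq$ for $n$ steps with probability at most $(1-c)^{\lfloor n/N\rfloor}$. A path of length $n$ has $r_\pp^\tau\le(\min_er_e)^{-n(s-\tau)}r_\pp^s$, so $(ii)$ holds for $\tau$ close enough to $s$.

The walk returns to $v$ almost surely, which gives $(iii)$.
\end{proof}

For $0<r\le1$, let $\mathcal W_v(r)$ be the set of paths $\pp$ from $v$ such that $r_\pp\le r$ and no proper prefix of $\pp$ has this property. Their cylinders cover $F_v$, and their ratios satisfy $r\min_er_e<r_\pp\le r$. Part $(iii)$ below is Schief's argument \cite{Schief}.

\begin{proposition}\label{AOSC}
Assume the OSC.
\begin{enumerate}
\item[$(i)$] For each $A>0$ there is $Q(A)<\infty$ such that, for all $v$ and $0<r\le1$, a set of diameter at most $Ar$ meets $F_\pp$ for at most $Q(A)$ paths $\pp\in\mathcal W_v(r)$.
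\item[$(ii)$] $0<\mathcal H^s(F_v)<\infty$ for all $v$.
\item[$(iii)$] There is a nonempty path $\pw$ with the following property. If $\omega(\pp)=\alpha(\pw)$, then every point of $F_{\alpha(\pp)}$ within distance $r_{\pp\pw}$ of $F_{\pp\pw}$ belongs to $F_\pp$.
\end{enumerate}
\end{proposition}

\begin{proof}
The sets $S_\pp(U_{\omega(\pp)})$, $\pp\in\mathcal W_v(r)$, are disjoint. Each contains a ball of radius $c_1r$ and lies within distance $c_2r$ of every point of $F_\pp$, for constants $c_1,c_2>0$. Comparing volumes gives $(i)$.

The random walk above induces a probability measure on $F_v$. By $(i)$, it gives mass $O(r^s)$ to any set of diameter at most $r$. The mass distribution principle and Proposition \ref{Markov}$(i)$ give $(ii)$.

For a nonempty path $\pq$, put
\[
I(\pq)=\{\pq'\in\mathcal W_{\alpha(\pq)}(r_\pq):\dist(F_{\pq'},F_\pq)\le r_\pq\}.
\]
By $(i)$, the cardinality of $I(\pq)$ is bounded. Choose $\pw$ to maximise it. The map $\pq'\mapsto\pp\pq'$ sends $I(\pw)$ injectively into $I(\pp\pw)$, and it is onto by maximality. A point as in $(iii)$ lies in the cylinder of some path in $I(\pp\pw)$. That path begins with $\pp$, so the point lies in $F_\pp$.
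\end{proof}

Finally we state the result quoted in Section \ref{S3}. It is the attractor formula of \cite{OAI}. It also follows from the theorem on self-similar measures in \cite{KK}, applied with the weights $r(\phi_i)^\sigma$. Hochman \cite{Hoch} had proved it under an exponential separation hypothesis.

\begin{theorem}[OpenAI; Kittle and Kogler]\label{EO}
Let $\phi_1,\dots,\phi_m$ be contracting similarities of $\R$ such that distinct words in them define distinct maps. Then their attractor has Hausdorff dimension $\min\{1,\sigma\}$, where $\sum_{i=1}^m r(\phi_i)^\sigma=1$.
\end{theorem}

\end{document}
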